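\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\proof{\medskip\noindent{\sc Proof. }}
\def\note{\medskip\noindent{\sc Note: }}
\def\EOP{\hfill$\Box$\medskip}
\def\Ex{\mathrm{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{One Slot at a Time:\\ A Short Proof that Queues on a Ring Stay Short}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packets arrive at the nodes of an $N$ node ring by Bernoulli processes,
pick uniform destinations, and are routed by the greedy hot potato
protocol. Bradley proved that for any fixed nominal load below one, the
expected queue length per node is bounded independently of $N$. I give a
short, elementary proof of this theorem. It uses one deterministic
recursion, one Chernoff bound and H\"older's inequality.

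The same proof gives more. It works for rings of every size, and the
bound it produces is $O(1/N)$. This is the correct order, as conjectured
by Coffman et al.
\end{abstract}

\section{Statement of the Problem}

\subsection{The Problem}

How long does a packet wait to get onto a busy ring? Take $N$ nodes in a
directed cycle. On each time step, each node independently receives a new
packet with probability $p$, addressed to a uniformly random other node.
A node can forward one packet per step. Under the \emph{Greedy Hot
Potato} protocol, a packet that has started moving is never stopped, and
a node with nothing to pass along sends the first packet in its own
queue.

Following Bradley~\cite{Bradley}, I call this network the \emph{standard
Bernoulli ring}. The average trip has length $N/2$, so each node is asked
to forward $r=pN/2$ packets per step. This is the \emph{nominal load}.
The main theorem of Bradley's thesis is the following.

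\begin{theorem}[{Bradley~\cite[Section 3.5]{Bradley}}]\label{bradley}
Fix $r<1$. For all sufficiently large $N$, the standard Bernoulli ring is
ergodic, and its stationary expected queue length per node is $O(1)$ as
$N\to\infty$.
\end{theorem}

Coffman et al.~\cite{CGGLRS} had conjectured that the truth is
$\Theta(1/N)$; this is Hypothesis~1 of~\cite{Bradley}. The conjecture was
proved for $r<1/2$ in~\cite{CKL}.

\subsection{What's in this Paper}

It costs nothing to let the trip lengths be uniform on $\{1,\dots,L\}$
for any $L\le N$. The nominal load is then $r=p(L+1)/2$, and the standard
ring is the case $L=N-1$.

\begin{theorem}\label{main}
For every $0\le r<1$ there is a constant $C(r)$ such that, for all
$1\le L\le N$, the ring with nominal load $r$ is ergodic and its
stationary queue length $Q$ at a node satisfies
\[
\Ex[Q]\le \frac{C(r)}{L}.
\]
\end{theorem}

This contains Theorem~\ref{bradley}. Together with an easy lower bound
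(Section~\ref{lower}), it also proves the conjecture for every $0<r<1$.

Here is the idea. Picture the ring as a conveyor belt of slots, and watch
successive slots go through a short arc of nodes. If a slot is occupied
anywhere in the arc, then it has served a packet that needed the arc. So
the whole arc behaves like a single server, with load only slightly above
$r$. If the slot stays empty, then nothing is queued in the arc, and the
arc's backlog is part of the backlog of the previous arc. By discounting
packets that wait far upstream, we make this second comparison a strict
contraction. It follows that the backlog of an \emph{entire arc} is
$O(1)$ on average.

The complete proof of Theorem~\ref{main} is in Sections~\ref{lemmas}
and~\ref{payoff}. Bradley also shows that the ring converges to
stationarity exponentially fast. This is not needed for
Theorem~\ref{main}, but I recover it in Section~\ref{rate}. I do not
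treat the other topics of the thesis, such as exact solutions or fluid
limits for arbitrary protocols.

\subsection{Ring Details}\label{details}

As in~\cite{Bradley}, routing comes before arrivals. Time step $t$ has
three phases.
\begin{enumerate}
\item Every packet in the ring advances one node, and is removed if that
node is its destination.
\item Each node, with probability $p$, adds a new packet to the back of
its queue. The packet has a length $\ell$, uniform on $\{1,\dots,L\}$.
All these choices are independent.
\item Each node that has a nonempty queue and no packet in the ring moves
the first packet of its queue into the ring.
\end{enumerate}
Let $Q_x(t)$ be the queue length at node $x$ after phase 3. If a packet
enters the ring at its \emph{origin} $x$ at time $t$, then it is in the
ring at node $x+j$ at time $t+j$, for $0\le j<\ell$. I call
$\{x,\dots,x+\ell-1\}$ its \emph{path}. The network is empty at all times
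$t\le0$, and arrivals begin at time 1.

Recording the position and remaining length of every packet gives a
Markov chain, whose states are the countably many configurations
reachable from the empty one. (Bradley's chain omits the lengths of
queued packets. It is a function of this one, and inherits all the
results below.) Since $p\le r<1$, any state can drain completely during a
spell without arrivals, and the empty state can repeat. So the chain is
irreducible and aperiodic. I will use the standard dichotomy for such
chains~\cite[Section 1.8]{Norris}: either the chain is ergodic (positive
recurrent) and its distribution converges to the unique stationary one,
or the probability of each state tends to zero.

\subsection{A Little History}

These are the earlier results closest to this paper, and the ideas I have
borrowed.

\begin{itemize}
\item Coffman et al.~\cite{CGGLRS,CKL} studied the ring as a rotating
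belt of cells, with geometrically distributed trip lengths. Coffman,
Kahale and Leighton~\cite{CKL} obtained the order $1/N$ for that model at
all loads below one. As explained in~\cite{Bradley}, a comparison with it
handles uniform destinations when $r<1/2$.

\item Bradley~\cite[Section 3.4]{Bradley} uses the largest expected
congestion at any node as a Lyapunov function, computed as if trips were
slightly longer than they are. His ``Trick Lemma'' says that a node with
a short queue is less congested, by a definite factor, than the node
before it. Lemma~\ref{step}(a) below is a relative of that lemma. The
hard part of his proof is to control the congestion caused by packets
already in motion, which he divides into classes by origin and position.
Here, a packet drops out of the count as soon as it starts moving, so no
such analysis is needed.

\item Comparing an idle node with its upstream neighbor is also the key
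to the stability theorems for rings of Tassiulas and
Georgiadis~\cite{TG}, Dai and Weiss~\cite{DW}, and Andrews et
al.~\cite{Andrews}. More recently, Storm et al.~\cite{Storm} used fluid
limits to find the stability condition for a general stochastic ring with
on-ramp queues.

\item Kahale and Leighton~\cite{KL} proved an $O(1/N)$ bound for a
different protocol, Farthest First. Indexing a packet by the schedule it
would keep if it were never delayed goes back at least to
Leighton~\cite{Leighton}.

\item Looking back to the last idle moment of a queue is the method of
Loynes~\cite{Loynes}. Summing moment generating functions over the
possible values of that moment is standard in stochastic network
calculus~\cite{Chang}, and so is the use of H\"older's inequality for
dependent terms (see~\cite{BNS}).
\end{itemize}

What I add is the treatment of an arc as one server, together with the
discount that closes the recursion around the ring. I know of no proof of
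Theorem~\ref{bradley} other than Bradley's, and of no earlier proof of
the conjecture for $r\ge1/2$.

\section{Bounds on Queue Length}

\subsection{The Lower Bound}\label{lower}

The lower bound is essentially that of~\cite[Section 3.2]{Bradley}. It
plays no part in the proof of Theorem~\ref{main}.

\begin{lemma}\label{lowerlemma}
In stationarity, $\Ex[Q]\ge p^2(L-1)/2$. In particular,
$\Ex[Q]\ge 4r^2/(9L)$ if $L\ge2$.
\end{lemma}

\proof
In stationarity, packets enter the ring at each node at the rate $p$ at
which they arrive. The length of a packet has no effect until it enters,
so entering packets have uniform lengths. Hence a given node holds a
packet in the ring after phase 1 with probability
$\sum_{j\ge1}p\Pr[\ell>j]=p(L-1)/2$. Independently, it receives a new
packet in phase 2 with probability $p$. If both events occur, then
$Q\ge1$. For the second claim, substitute $p=2r/(L+1)$ and use
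$L(L-1)/(L+1)^2\ge2/9$.
\EOP

\subsection{Backlog Lemmas}\label{lemmas}

Fix $r<1$, and set
\[
\delta=\frac{1-r}{7},\qquad c=1-2\delta,\qquad
\kappa=e^{-\delta^2},\qquad m=\lceil\delta L\rceil .
\]
Only $m$ depends on the ring, and $1\le m\le L$.

First, let's unroll the ring onto the integers. Node $x\in\mathbb{Z}$ is
a copy of node $x\bmod N$, so each packet has one copy in every period,
and paths are intervals of integers. From here on, different copies count
as different packets.

\begin{definition}
For $u\in\mathbb{Z}$, \emph{slot $u$} is the moving position that is at
node $x$ at time $u+x$. Suppose a packet with origin $x$ arrives at time
$a+x$ and enters the ring at time $b+x$, where $a\le b\le\infty$. Then it
is \emph{due} at slot $a$, it \emph{boards} slot $b$, and it is
\emph{left behind} by the slots $u$ with $a\le u<b$.
\end{definition}

A packet stays in the slot it boards for the whole of its path. Slot $u$
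leaves behind exactly $Q_x(u+x)$ packets with origin $x$.

\begin{definition}
The \emph{arc} ending at $y$ is $B_y=\{y-m+1,\dots,y\}$. A packet with
origin $x$ has \emph{$y$-weight} $e^{-\delta(y-x)/L}$ if its path meets
$B_y$, and $y$-weight zero otherwise.

The \emph{backlog} $U_y(u)$ is the total $y$-weight of the packets left
behind by slot $u$. Let $A_y(u)$ be the number of packets due at slot $u$
whose paths meet $B_y$. Slot $u$ is \emph{idle} on $B_y$ if it is empty
at every node of $B_y$.
\end{definition}

If a path with origin $x$ meets $B_y$, then
\begin{equation}\label{window}
0\le y-x\le (m-1)+(L-1)\le 2L-2 .
\end{equation}
Since $e^{-2\delta}\ge c$, every nonzero weight lies in $[c,1]$.

The next lemma is all we need to know about the protocol.

\begin{lemma}[Idle or Busy]\label{step}\
\begin{enumerate}
\item[(a)] If slot $u$ is idle on $B_y$, then
$U_y(u)\le\kappa\,U_{y-m}(u)$.
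\item[(b)] Otherwise, $U_y(u)\le U_y(u-1)+A_y(u)-c$.
\end{enumerate}
\end{lemma}

\proof
(a) By phase 3, a slot that leaves a packet behind at a node is occupied
at that node. So every packet counted in $U_y(u)$ has its origin outside
$B_y$, that is, at or before $y-m$. Its path meets $B_y$, and therefore
contains the node $y-m\in B_{y-m}$. Thus the packet is also counted in
$U_{y-m}(u)$, and its $y$-weight is $e^{-\delta m/L}\le\kappa$ times its
$(y-m)$-weight.

(b) To get from $U_y(u-1)$ to $U_y(u)$, add the weights of the packets
due at slot $u$, and subtract the weights of the packets that board slot
$u$. We add at most $A_y(u)$. Since the slot is not idle, some packet
whose path meets $B_y$ boards it, so we subtract at least $c$.
\EOP

Next, I'll show that packets fall due more slowly than a busy arc clears
them. Write
\[
S_y(u,n)=A_y(u-n+1)+\dots+A_y(u),\qquad S_y(u,0)=0 .
\]

\begin{lemma}[Arrivals]\label{arrivals}
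For all $y$, $u$ and $n\ge0$,
\[
\Ex\left[e^{\delta(S_y(u,n)-cn)}\right]\le\kappa^{n}.
\]
\end{lemma}

\proof
At each origin, a packet is due at slot $u$ with probability at most $p$.
A path of length $\ell$ meets $B_y$ for exactly $\ell+m-1$ origins. Since
$m-1<\delta L$ and $pL\le2$,
\[
\Ex[A_y(u)]\le p\,\Ex[\ell]+p(m-1)\le r+2\delta=1-5\delta .
\]

For a node $i$ of the original ring and a time $t$, let $\xi_{i,t}$ be
the number of copies of the packet arriving at $(i,t)$ that are counted
in $S_y(u,n)$, or zero if no packet arrives. Then
$S_y(u,n)=\sum\xi_{i,t}$. Each $\xi_{i,t}$ is determined by its own
arrival and length, so these variables are independent. Copies are $N\ge
L$ nodes apart, so~\eqref{window} gives $\xi_{i,t}\le2$. For
$0\le\xi\le2$, convexity and the inequality $e^{2\delta}\le
1+2\delta+4\delta^2$ give
\[
e^{\delta\xi}\le 1+\frac{e^{2\delta}-1}{2}\,\xi\le1+\delta(1+2\delta)\xi .
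\]
Take expectations, use $1+z\le e^z$, and multiply over $(i,t)$:
\[
\Ex\left[e^{\delta S_y(u,n)}\right]
\le e^{\delta(1+2\delta)(1-5\delta)n}\le e^{\delta(1-3\delta)n}
=e^{\delta cn}\kappa^n .
\]
\EOP

Now we put the two lemmas together.

\begin{lemma}[Main Lemma]\label{mainlemma}
For all $y$ and $u$,
\[
\Ex[U_y(u)]\le D,\qquad\mbox{where}\quad
D=\frac{1}{\delta(1-\kappa)^2}\log\frac{1}{1-\kappa^{1-\kappa}} .
\]
\end{lemma}

\proof
Let $u-n$ be the last slot, up to and including $u$, that is idle on
$B_y$. There is one, because the network starts empty. Applying
Lemma~\ref{step}(b) $n$ times and then Lemma~\ref{step}(a), we get
\begin{equation}\label{lookback}
U_y(u)\le\kappa\,U_{y-m}(u-n)+S_y(u,n)-cn .
\end{equation}
Put $\theta=(1-\kappa)\delta$. The value of $n$ is random, so we
exponentiate and sum over all the possibilities:
\begin{equation}\label{sum}
e^{\theta U_y(u)}\le\sum_{n\ge0}
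\left(e^{\theta U_{y-m}(u-n)}\right)^{\kappa}
\left(e^{\delta(S_y(u,n)-cn)}\right)^{1-\kappa}.
\end{equation}

Fix $T\ge1$, and let $g$ be the supremum of $\Ex[e^{\theta U_y(u)}]$ over
all pairs with $u+y\le T$. For such a pair, $U_y(u)$ only counts packets
that arrived by time $T$ at one of fewer than $2L$ nodes. So
$U_y(u)\le2LT$, and $1\le g<\infty$.

If $u+y\le T$, then $(u-n)+(y-m)\le T$ as well. By H\"older's inequality,
$\Ex[X^\kappa Y^{1-\kappa}]\le\Ex[X]^\kappa\,\Ex[Y]^{1-\kappa}$, and by
Lemma~\ref{arrivals}, the $n$th term of~\eqref{sum} has expectation at
most $g^\kappa\kappa^{(1-\kappa)n}$. Summing over $n$ and taking the
supremum,
\[
g\le\frac{g^{\kappa}}{1-\kappa^{1-\kappa}},
\qquad\mbox{so}\qquad
\log g\le\frac{1}{1-\kappa}\log\frac{1}{1-\kappa^{1-\kappa}}=\theta D .
\]
Jensen's inequality gives $\Ex[U_y(u)]\le\theta^{-1}\log g\le D$ whenever
$u+y\le T$, and $T$ was arbitrary.
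\EOP

\subsection{Ergodicity and Expected Queue Length}\label{payoff}

\noindent{\sc Proof of Theorem~\ref{main}. }
A packet whose origin is in $B_y$ has $y$-weight at least $c$. So
Lemma~\ref{mainlemma} gives, for all $y$ and $u$,
\begin{equation}\label{arcbound}
\sum_{x\in B_y}\Ex[Q_x(u+x)]\le D/c .
\end{equation}
In particular, $\Ex[Q_x(t)]\le D/c$ for all $x$ and $t$. By Markov's
inequality, at every time the original ring holds at most $2N(1+D/c)$
packets with probability at least $1/2$. Only finitely many states have
so few packets, so their probabilities cannot all tend to zero. By the
dichotomy of Section~\ref{details}, the chain is ergodic.

The stationary distribution is unique, and hence invariant under
rotation, so each $Q_x(t)$ converges in distribution to the same $Q$. Let
$u\to\infty$ in~\eqref{arcbound}. Fatou's lemma gives $m\,\Ex[Q]\le D/c$.
Since $m\ge\delta L$, the theorem holds with $C(r)=D/(c\delta)$.
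\EOP

\note
The constant is explicit, and
$C(r)=O\big((1-r)^{-6}\log\frac{1}{1-r}\big)$ as $r\to1$. I have not
tried to optimize it.

\begin{corollary}
Fix $0<r<1$. On the standard Bernoulli ring with $N\ge3$ nodes, the
expected queue length per node is $\Theta(1/N)$. The expected time that a
packet spends in the network is $N/2+O(1)$.
\end{corollary}

\proof
Take $L=N-1$ in Theorem~\ref{main} and Lemma~\ref{lowerlemma}. By
Little's law, the mean wait in queue is $\Ex[Q]/p=N\,\Ex[Q]/(2r)=O(1)$.
The trip itself takes $N/2$ steps on average.
\EOP

\subsection{The Rate of Convergence}\label{rate}

For this supplement I use the geometric drift
criterion~\cite[Theorem 15.0.1]{MT}, in the following form. Let $P$ be
the kernel of an irreducible, aperiodic chain on a countable space.
Suppose that $PV\le V/2+b\,1_F$ for some function $1\le V<\infty$, some
constant $b$ and some finite set $F$. Then the chain converges to its
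stationary distribution exponentially fast in total variation, from every
state.

\begin{theorem}
Each ring in Theorem~\ref{main} converges to its stationary distribution
exponentially fast, from every state.
\end{theorem}

\proof
Let $\Phi_y(t)$ be the total $y$-weight of the packets in queue at time
$t$. This has period $N$ in $y$. Let $\Phi(t)=\max_y\Phi_y(t)$, which is
a function of the state at time $t$. Since $\Phi\ge Q_y$ for all $y$,
each set $\{\Phi\le h\}$ is finite.

By~\eqref{window}, $U_y(s-y)$ inspects fewer than $2L$ queues, each at a
time within $2L$ of $s$. The weight in one queue changes by at most 1 per
step. So for all $s$ and $t$,
\begin{equation}\label{compare}
|U_y(s-y)-\Phi_y(t)|\le2L\,(|s-t|+2L).
\end{equation}

Fix $t\ge0$ and $k\ge1$, and put $T=2L+k$ and $u=t+T-y$.
By~\eqref{compare}, $\Phi_y(t+T)\le U_y(u)+4L^2$. There are two cases.
\begin{itemize}
\item One of the slots $u-k+1,\dots,u$ is idle on $B_y$.
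Then~\eqref{lookback} holds with some $n<k$. Using $S_y(u,n)\le2Lk$
and~\eqref{compare}, we get $\Phi_y(t+T)\le\kappa\,\Phi(t)+b_k$, where
$b_k$ depends only on $k$ and $L$.
\item None of them is idle. Then $k$ applications of Lemma~\ref{step}(b),
followed by~\eqref{compare} with $s=t+2L$, give
\[
\Phi_y(t+T)\le\Phi(t)+12L^2+S_y(u,k)-ck .
\]
\end{itemize}
By~\eqref{window}, $S_y(u,k)$ involves only arrivals after time $t$, so
it is independent of the state at time $t$. Let $V=e^{\delta\Phi}$.
Summing over $y=1,\dots,N$ and using Lemma~\ref{arrivals},
\[
\Ex[V(t+T)\mid\mbox{state at time }t]\le
e^{\delta b_k}\,V(t)^\kappa+Ne^{12\delta L^2}\kappa^k\,V(t).
\]
Every state has positive probability at some time $t$, so this is a bound
on the $T$-step kernel. Choose $k$ so that the last term is at most
$V(t)/4$. Since $\kappa<1$, the first term is also at most $V(t)/4$
outside a finite set of states. So the drift criterion applies to the
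$T$-step chain, which is irreducible and aperiodic. The distance to
stationarity never increases with time, so the original chain converges
exponentially fast too.
\EOP

\subsection{Other Bernoulli Rings}

Theorem~\ref{main} and Lemma~\ref{lowerlemma} show that
$\Ex[Q]=\Theta(1/L)$ uniformly over $2\le L\le N$, for any fixed $0<r<1$.
This sharpens two more bounds from~\cite[Section 3.6]{Bradley}.

\begin{itemize}
\item If $L\ge2$ is constant and $N\to\infty$, the expected queue length
per node is $\Theta(1)$. The earlier upper bound was $O(\log N)$.
\item On a bidirectional ring with $N\ge5$ odd and shortest path routing,
the traffic in each direction forms a ring with $L=(N-1)/2$. Adding the
two expectations gives $\Theta(1/N)$ per node. The earlier upper bound
was $O(1)$.
\end{itemize}

\subsection{Future Work}

The sixth power in $C(r)$ is presumably far from the truth, and it would
be interesting to find the correct dependence on $1-r$.

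It is also natural to ask about other greedy protocols.
Lemma~\ref{step}(b) uses the fact that a packet, once it boards a slot,
never waits again. If packets can be bumped back into a queue partway
through an arc, then a busy slot need not finish any packet's crossing of
that arc, and a different measure of backlog would be needed.

\end{document}
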